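\documentclass[a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Triangulating a Simple Polygon in $O(n\log_s n)$ Time with $O(s)$ Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that a simple polygon with $n$ vertices is stored in read-only memory, that the output can only be written, and that $O(s)$ words of workspace are available. We show how to triangulate the polygon in $O(n\log n/\log s)$ expected time, for every $2\le s\le n$. The algorithm is deterministic when $s\ge\log^5 n$. The best previous bound was $O(n^2/s)$. In particular, constant workspace suffices for $O(n\log n)$ expected time, and $n^\varepsilon$ words suffice for linear time. We also prove a lower bound of $\Omega(n\log n/(\log s+\log\log n))$, so the trade-off is optimal whenever $s\ge\log^\varepsilon n$, for any fixed $\varepsilon>0$.
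\end{abstract}

\section{Introduction}

Many algorithms on simple polygons begin by cutting the polygon into triangles. This step takes linear time if a linear amount of writable memory is available. A small device may not have that much, and the polygon itself may be shared with other processes or stored on a medium that cannot be overwritten.

The \emph{constrained-workspace} model describes this situation. An algorithm may read its input as often as it likes, but it has only $O(s)$ words of its own, and we ask how the running time depends on~$s$. In all previous algorithms for general simple polygons, the product of time and space is at least quadratic. We show that the true dependence on $s$ is much milder: going from linear to constant workspace costs at most a logarithmic factor.

\subsection*{Previous Work}

Asano \emph{et al.}~\cite{asano} triangulated plane straight-line graphs, and hence simple polygons, in $O(n^2)$ time with $O(1)$ words. The first trade-off for simple polygons is due to Aronov, Korman, Pratt, van Renssen, and Roeloffzen~\cite{aronov}. Building on a shortest-path algorithm of Har-Peled~\cite{harpeled}, they obtained $O(n^2/s+n\log s\log^5(n/s))$ expected time. Oh and Ahn~\cite{ohahn} improved this to $O(n^2/s)$ deterministic time, which is, to our knowledge, the best bound so far. See~\cite{survey} for a survey.

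Monotone polygons were known to be easier. Following Barba \emph{et al.}~\cite{barba}, Asano and Kirkpatrick~\cite{ak} triangulated them in $O(n\log_s n)$ time by computing nearest larger neighbors in a sequence. They also gave a pointer-machine lower bound for the latter problem. We know of no earlier superlinear lower bound for triangulating a simple polygon with random access to the input.

With linear space, Chazelle~\cite{chazelle} achieved linear time. Amato, Goodrich, and Ramos~\cite{agr} gave a simpler randomized algorithm, and Dallant and Iacono~\cite{di} recently simplified the deterministic one. All three work with coarse trapezoidal decompositions of boundary chains, and so will we.

\subsection*{Results}

Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:alg}, is that every simple polygon can be triangulated within the bound known for monotone ones, $O(n\log_s n)$, for all $2\le s\le n$. Random bits are needed only when $s<\log^5 n$. Without them we obtain $n2^{O(\sqrt{\log n})}$ time in constant workspace. Section~\ref{sec:lower} proves a lower bound that matches for $s\ge\log^\varepsilon n$. For smaller $s$, a factor of at most $O(\log\log n)$ remains between the two bounds. Section~\ref{sec:other} treats trapezoidal maps and balanced partitions. The constants in our bounds are large, and we have not tried to reduce them.

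The main tool, developed in Section~\ref{sec:junctions}, computes a coarse decomposition of a few chains in linear time and very little space. The cells of this decomposition, defined in Section~\ref{sec:prelim}, are a variant of those in~\cite{chazelle,agr}. The ray shooting in Lemma~\ref{lem:shoot} and the localization argument in Lemma~\ref{lem:guided} are adapted from Dallant and Iacono~\cite{di}, who build on Chazelle. Those algorithms store a hierarchy of decompositions. We show that only its top few layers need be kept, and that with randomization none of it is needed.

\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{aronov}. The vertices $v_1,\dots,v_n$ of a simple polygon $P$ are given in boundary order in a read-only array. A word has $\Theta(\log n)$ bits. Word operations, and geometric operations on $O(1)$ vertices, take constant time. The recursion stack counts as workspace. Randomized algorithms must always be correct. By a symbolic shear we assume that the vertices have distinct $x$-coordinates. Collinear vertices are allowed.

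We rely on two published results. The trapezoidal map of a simple polygon can be computed in linear time and space~\cite{chazelle}. Every planar graph with $N$ nodes has a \emph{separator} of $O(N^{2/3})$ nodes whose removal leaves components of at most $N^{2/3}$ nodes~\cite{lt}.

Fix an axis-parallel box with $P$ in its interior. A \emph{block} is a non-closed path of consecutive edges of~$P$. A \emph{family} is a set $F$ of edge-disjoint blocks, and it is \emph{small} if $|F|\le12$. Its \emph{free space} is the interior of the box minus the blocks. Each vertex of $F$ has two \emph{extensions}, which run vertically up and down until a block of $F$ or the box stops them. They cut the free space into trapezoids. A \emph{chord} is a maximal vertical segment in the free space whose line contains no vertex of $P$. A \emph{directed} chord faces left or right.

We define a graph $G(F)$. The edges of $F$ at a vertex $v$ divide a small disk around $v$ into one or two sectors. Each sector is a \emph{node}, whose \emph{wall} consists of $v$ and the extensions that leave through the sector. The left and right sides of the box are the walls of two more nodes. Each trapezoid is an arc between the nodes on its left and right. Thus a sector with $0$, $1$, or $2$ extensions has degree $1$, $2$, or $3$. A node has one \emph{exit} in each incident trapezoid: the chord infinitesimally close to its wall, facing away from it.

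The nodes at endpoints of blocks and the two nodes of the box are \emph{terminals}. A directed chord leads into a \emph{dead end} if it cuts off, ahead of it, a part of $G(F)$ that is a tree without terminals.

\begin{observation}\label{obs:dead}
A directed chord $c$ leads into a dead end if and only if both its ends lie on one block, and $c$ and the part of that block between its ends enclose a region that lies ahead of $c$ and contains no endpoint of a block. In this case the region is the dead end, and no block enters it.
\end{observation}

\begin{proof}
A dead end is a tree-like union of trapezoids, hence a disk. Walking around it from one end of $c$ to the other we meet no terminal, so we stay on one block. Conversely, a block that enters the enclosed region cannot leave it, so it has an endpoint there. If there is no such endpoint, the region is free and simply connected, and its part of $G(F)$ is a tree without terminals.
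\end{proof}

A \emph{fork} is a non-terminal node of degree three none of whose exits leads into a dead end. Terminals and forks are \emph{junctions}, their vertices are \emph{junction vertices}, and their exits are \emph{doors}. The walls of the junctions cut the free space into open regions, the \emph{cells} of $F$. The \emph{core} is what remains of $G(F)$ after repeatedly deleting non-terminal leaves. Cutting blocks into shorter ones leaves $G(F)$ unchanged and only adds terminals, so it preserves all junctions.

\begin{lemma}\label{lem:cells}
A nonempty family $F$ has $O(|F|)$ junctions and cells. Each cell is a disk with one or two doors. Apart from the walls at these doors, its boundary consists of as many \emph{sides}, each a connected part of a single block or of the top or bottom of the box.
\end{lemma}

\begin{proof}
Every component of $G(F)$ has a terminal, as we see by following a block to its end. Hence forming the core deletes exactly the dead ends, and the forks are the non-terminal nodes that keep degree three. The sum of $\deg-2$ over all nodes is $O(|F|)$, since the two nodes at an inner vertex of a block together contribute zero. Deleting a leaf preserves this sum. There are $O(|F|)$ terminals, so there are $O(|F|)$ forks.

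A cell is either a path of the core between two junctions with dead ends attached, or a dead end attached to a terminal. Walking along its boundary from one door to the next we pass no terminal, so we stay on one block or on one side of the box.
\end{proof}

A \emph{support} of a junction vertex $v$ of $F$ is a subfamily of at most six blocks that includes all blocks containing $v$ or stopping its extensions, and has $v$ as a junction vertex. We also call it a support of the doors at $v$. The two nodes of the box have empty support.

\begin{lemma}\label{lem:local}
Let $F'\subseteq F$.
\begin{enumerate}
\item[(a)] A fork of $F'$ is a fork of $F$ if one of its extensions is the same in both families.
\item[(b)] Every junction vertex of $F$ has a support.
\item[(c)] A cell of $F'$ is a cell of $F$ if and only if no block of $F$ enters it.
\item[(d)] Let $\Delta$ be a cell of $F$. If $F'$ contains a support of a door of $\Delta$, then $\Delta$ lies in the cell of $F'$ with that door. If $F'$ contains supports of all doors of $\Delta$, then $\Delta$ is a cell of $F'$.
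\end{enumerate}
In particular, the cells of $F$ are those cells of its small subfamilies that no block of $F$ enters.
\end{lemma}

\begin{proof}
(a) Suppose that an exit of the node leads into a dead end of $F$. The block bounding this dead end either contains the vertex or stops both extensions. In both cases it belongs to $F'$, so the same region is a dead end of $F'$, a contradiction.

(b) Take the blocks that contain $v$ or stop its extensions. For a terminal there are at most four, and they suffice. For a fork there are at most three. If an exit leads into a dead end of these blocks, some block of $F$ enters that region, and we add one such block. This adds at most three blocks and does not change the exits. By Observation~\ref{obs:dead}, none of them now leads into a dead end.

(c) Necessity is clear. If no block enters the cell, then its trapezoids and the dead ends inside it persist in $F$, so none of its inner nodes becomes a junction. The vertex of a terminal at one of its doors is still a block endpoint. A fork at one of its doors has an extension on the boundary of the cell. No block crosses that extension, so (a) applies.

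(d) By (a), the supported door is a door of $F'$. The sides of $\Delta$ begin at its ends, so they lie on blocks of $F'$ or on the box. Hence the chords, inner nodes, and dead ends inside $\Delta$ are the same for $F'$ as for $F$, and no junction wall of $F'$ meets $\Delta$. If every door of $\Delta$ is a door of $F'$, then $\Delta$ is an entire cell.
\end{proof}

A \emph{ray shot} finds the first point of a given boundary chain on a vertical ray. We perturb rays symbolically so that their lines avoid all vertices. Scanning the chain performs a ray shot in linear time with $O(1)$ words.

\begin{observation}\label{obs:tests}
For a small family, each of the following takes $O(1)$ ray shots against subchains of the blocks involved: deciding whether a vertex is a junction vertex; listing the doors and sides of all cells, given the junction vertices; and deciding whether a further block enters one of these cells.
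\end{observation}

\begin{proof}
Exits are found by ray shots. To apply Observation~\ref{obs:dead}, note that a point lies inside a simple closed curve if and only if the curve passes above it and the lowest and highest such passages have the same left--right direction. Once the doors are known, the sides follow from the order of their ends along the blocks. Finally, a block enters a cell if and only if it crosses a door or a point of its first edge lies in the cell. We locate that point by finding the side directly above it.
\end{proof}

\section{Finding Junctions}\label{sec:junctions}

The \emph{junction problem} asks for the junction vertices of a small family. There are only $O(1)$ of them, but testing every vertex takes quadratic time. We give two linear-time solutions, one deterministic with $O(\log^5 n)$ words and one randomized with $O(1)$ words. Both cut each block into $R$ parts and recurse on far fewer than $R$ small families of parts.

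Unless stated otherwise, $R$ is a sufficiently large constant. A block of \emph{level} $k$ has at most $R^k$ edges. For $k\ge1$, its \emph{children} are the at most $R$ blocks of level $k-1$ obtained by cutting it after every $R^{k-1}$ edges. At level $0$ the problem is trivial, since every vertex is an endpoint.

Both solutions use the following structure on a small family $F$. Call the upward extension from a highest vertex of each block a \emph{tie}. Each tie ends on the box or on a block that reaches higher. Thus the blocks, the box, and the ties form a connected plane graph, whose bounded faces are disks. Cut the blocks and the top and bottom of the box at the ends of the ties. Each resulting chain, seen from its left or from its right, is a \emph{bank}. The number of banks is bounded by an absolute constant, and each is an interval of the boundary walk of one face. The \emph{type} of a directed chord is the pair of banks at its ends, listed from left to right as seen in the direction it faces. A type is \emph{proper} if the two banks differ.

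\begin{observation}\label{obs:banks}
Every chord on the core has a proper type. The chords of one proper type are linearly ordered along their banks, in the direction they face. Any two of them bound, with parts of the two banks, a disk that contains no junction of $F$.
\end{observation}

\begin{proof}
A chord with both ends on one bank cuts off from its face a disk without terminals, which is a dead end. Two chords of the same proper type also cut out a disk without terminals. Its part of $G(F)$ is a tree with only two ways out, so each node of degree three in it has an exit into a dead end.
\end{proof}

\subsection{A Deterministic Solution}

The \emph{guide} of a block $Y$ lists the doors and sides of the $O(R)$ cells of the family of its children, and a highest vertex of $Y$. Call two of these cells adjacent if they face each other across a part of $Y$. This defines a planar graph, and the guide also stores a separator of it. A block of level $k$ is \emph{$h$-prepared}, for $0\le h\le k$, if we store the guides of all its descendants at depth less than $h$, the block itself having depth $0$. This takes $O(R^h)$ words.

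The next two proofs follow \cite[Sections 6 and 7]{di}, with the recursion stopped at depth $h$.

\begin{lemma}\label{lem:shoot}
A ray shot against any subchain of an $h$-prepared block $Y$ of level $k$ takes $O(R^{k-0.3h})$ time.
\end{lemma}

\begin{proof}
Consider first $Y$ itself. If $h=0$, we scan it. Otherwise we shoot recursively at the children that contain the sides of separator cells. Let $z$ be the nearest hit, or the point where the ray meets the box if there is none. Before $z$, the ray crosses no side of a separator cell. So either $z$ is the answer, or all cells traversed before $z$ belong to one component left by the separator. The guide tells us the cell just before $z$, and hence this component. We shoot at the children containing the sides of its cells and return the nearest hit overall.

There are $O(R^{2/3})\le R^{0.7}$ recursive calls, so the time is $O(R^{0.7h}R^{k-h})$. A subchain consists of $O(R)$ descendants at each depth $j\le h$ and parts of two descendants at depth $h$, which we scan. The total is $O(\sum_j R^{k-j-0.3(h-j)})=O(R^{k-0.3h})$.
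\end{proof}

\begin{lemma}\label{lem:guided}
The junction problem for a small family $F$ of $h$-prepared blocks of level $k$ reduces, in $O(R^{k-h/4})$ time and $O(R^h)$ words, to $O(R^{h/20})$ instances of level $k-h$.
\end{lemma}

\begin{proof}
We declare some descendants \emph{active}, beginning with the blocks of $F$. Let $Y$ be active at depth less than $h$. From each end on $Y$ of each door of its guide, draw the chord of $F$ that starts along this door. These $O(R)$ chords cut the faces defined above into \emph{regions}. A region is \emph{live} if it touches at least three banks. The children of $Y$ that touch a live region become active.

We claim that $Y$ has at most $C$ active children, where $C$ does not depend on $R$. Two regions of a face are separated by a chord, and any bank touching both contains an end of that chord. So at most one region touches three given banks, and the number of live regions is bounded by an absolute constant.

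Now fix a region $U$ and a bank, and let $I$ be the part of the bank on $Y$. Let $x,y\in I$ lie on $\partial U$. No drawn chord separates $x$ from $y$, so we can walk along $\partial U$ from $x$ to $y$ using only parts of $I$ and chords with both ends on $I$. Such a chord is an entire door of the guide, and no door ends inside such a part of $I$. The walk therefore follows the boundary of a single face of the subdivision formed by $Y$ and the doors of its guide. That face is a slightly shortened cell or a thin neighborhood of a wall, so it touches at most four children. This proves the claim.

Let $H$ consist of the active blocks at depth $h$ and the descendants at that depth that contain an endpoint of a block of $F$. Then $|H|=O(C^h)$. We solve the junction problem for all subfamilies of $H$ with at most six blocks. The resulting vertices and the lower ends of the ties are our candidates, and we test each with Observation~\ref{obs:tests}.

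All endpoints are candidates. Let $v$ be the vertex of a fork, and assume that it is not the end of a tie. The three exits have proper types, so $v$ and the far ends of its extensions lie on three different banks. Its wall thus lies in a live region for every $Y$, and the descendants containing these three points stay active. If an exit leads into a dead end of these descendants at depth $h$, then by Observation~\ref{obs:dead} that region contains an endpoint of a block of $F$, so a block of $H$ enters it. As in Lemma~\ref{lem:local}(b), $v$ is a junction vertex of at most six blocks of $H$, and hence a candidate.

We take $R$ so large that $C^6\le R^{1/20}$. There are then $O(R^{h/20})$ instances and ray shots, and Lemma~\ref{lem:shoot} gives the time bound.
\end{proof}

By Lemma~\ref{lem:local}, we can find the cells of any $t$ prepared blocks with $O(t^{12})$ applications of Lemma~\ref{lem:guided} and $O(t^{13})$ ray shots. In particular, $O(1)$ of each yield the guide of a block from its prepared children. We can therefore build guides from the bottom up. To save space, we forget all but the top $h$ layers and recompute the deeper ones in the few places where they are needed.

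\begin{lemma}\label{lem:det}
The junction problem for blocks of at most $m$ edges can be solved deterministically in $O(m)$ time using $O(\log^5 n)$ words.
\end{lemma}

\begin{proof}
Let $k=\lceil\log_R m\rceil$, and let $h$ be the least integer with $R^{h/4}\ge c\log n$, for a large constant $c$. We use two mutually recursive procedures. The first makes a block of level $j$ $\min\{h,j\}$-prepared: it prepares the children one after another, computes the guide of the block, and discards the guides at depth $h$. The second solves an instance by preparing its blocks and applying Lemma~\ref{lem:guided}. All instances produced by that lemma, in either procedure, are solved from scratch by the second.

Let $t_j$ and $f_j$ be the worst-case times of the two procedures at level $j$, and put $\phi=\max_{j\le k}f_j/R^j\ge1$. One application of Lemma~\ref{lem:guided} at level $j$, including its instances, costs
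\[
g_j=O(R^{3j/4})\quad\text{if }j\le h,\qquad g_j=O(\phi R^{j-h/4})\quad\text{if }j>h.
\]
These bounds also cover a ray shot. Hence $t_j\le Rt_{j-1}+O(g_{j-1})$ and $f_j\le12t_j+g_j$, which gives
\[
\phi=O\Bigl(\sum_{j\le k}g_j/R^j\Bigr)=O(1)+O(kR^{-h/4})\,\phi .
\]
For large $c$ the last term is at most $\phi/2$, so $\phi=O(1)$. The level drops at least once in every two nested calls. Thus there are $O(\log n)$ calls on the stack, each holding $O(R^h)=O(\log^4 n)$ words.
\end{proof}

\subsection{A Solution in Constant Workspace}

With $O(1)$ words, a suspended recursive call cannot keep even one vertex index. We therefore refer to vertices indirectly. A \emph{name} is a pair $(A,i)$, where $A$ is a small family. It stands for the $i$th junction vertex of $A$ in boundary order.

Let $F$ be a small family of level $k\ge1$, and let $S$ be the family of all children of its blocks. A \emph{query} specifies $O(1)$ small subfamilies of $S$ and returns their junction vertices. The answer is lost when the next query is made. In the following lemma, the hidden constants do not depend on $R$.

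\begin{lemma}\label{lem:search}
We can find names $(A,i)$ with $A\subseteq S$ for the junction vertices of $F$, in boundary order, with $O(\sqrt R\log R)$ queries in expectation, keeping $O(R\log R)$ bits across each query. We can also do so deterministically with $O(R)$ queries, keeping $O(\log R)$ bits. Between queries, both versions use $R^{k+O(1)}$ time and $O(1)$ further words.
\end{lemma}

\begin{proof}
We walk along the core of $F$ through the cells of $S$. A junction vertex of $S$ is kept as a name $(A,i)$ in which $A$ is a support, and a door needs $O(1)$ more bits. Each query asks again for the $O(1)$ names in use. Banks and types always refer to $F$. They are recomputed by scanning after each query, and all ray shots are done by scanning.

\smallskip\noindent\emph{Crossing a cell.}
Given a door $c$ of $S$ with support $A$, we find its cell as follows. Take the blocks $Z_1,Z_2,\dots$ of $S\setminus A$ in random order. Maintain a family $D$ of at most six blocks, initially empty, such that the cell $\Delta$ of $A\cup D$ with door $c$ is a cell of $A\cup\{Z_1,\dots,Z_i\}$.

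If $Z_{i+1}$ does not enter $\Delta$, nothing changes and no query is needed. Otherwise, let $\Delta'$ be the cell of $A\cup D\cup\{Z_{i+1}\}$ with door $c$. By Lemma~\ref{lem:local}(d) we have $\Delta'\subseteq\Delta$, so no earlier block enters $\Delta'$, and it is the new cell. It is a cell of $A\cup D'$ for some $D'\subseteq D\cup\{Z_{i+1}\}$ of size at most six, which we recognize by Lemma~\ref{lem:local}(c) with $O(1)$ queries. We use backwards analysis, as in~\cite{seidel}. The $i$th block changes the cell only if it belongs to a fixed support of the other door, which has probability at most $6/i$. So the expected number of queries is $O(\log R)$.

If the final cell has another door, at a vertex $v$, add to $A\cup D$ the blocks of $S$ that contain $v$ or stop its extensions. The cell persists, so $v$ is a junction vertex of this family, and a support there is a support in $S$. We find one with $O(1)$ queries.

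We can also list all doors with an end on a given block $Z\in S$. We follow $Z$ from one endpoint to the other, once on its left and once on its right, crossing the cells that border it. Consecutive cells meet at a junction, which supplies the next door. Since $S$ has $O(|S|)$ doors, a uniformly random $Z$ requires $O(1)$ crossings in expectation.

\smallskip\noindent\emph{Finding the last door of a type.}
Let $c_1,\dots,c_\ell$ be the doors of $S$ of one proper type, in order. The path of $G(S)$ through the disk between $c_i$ and $c_{i+1}$ joins two junctions of $S$. It therefore lies in the core of $S$, and all chords along it have the given type. Hence crossing the cell of $c_i$ leads to the junction of $c_{i+1}$. As the disk contains this junction, the proof of Observation~\ref{obs:banks} shows that it contains a terminal of $S$. So at least one end of $c_{i+1}$ lies on a later block of $S$ than the corresponding end of $c_i$. If $\ell\ge\sqrt R$, the last $\lceil\sqrt R\rceil$ doors thus have ends on at least $\sqrt R/2$ blocks.

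Starting from any $c_i$, we combine sampling with walking, as in the local search of Aldous~\cite{aldous}. In each round we cross the cell of the current door. If this does not lead to a later door of the type, we stop and return the junction reached, if any. Otherwise we move to that door, list the doors on a random block of $S$, and jump to the last of them that has our type and lies ahead, if there is one. Each round brings us among the last $\lceil\sqrt R\rceil$ doors with probability at least $1/(24\sqrt R)$. Hence we finish at $c_\ell$ after $O(\sqrt R)$ rounds and $O(\sqrt R\log R)$ queries in expectation.

\smallskip\noindent\emph{Finding the junctions of $F$.}
We begin a list with the terminals of $F$. While a listed junction has a door of a proper type not yet treated, we run the above search from this door and list the junction it returns. There are $O(1)$ types, so the list stays of constant length.

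Consider a door of a listed junction that lies on the core of $F$. Its type is proper. By Observation~\ref{obs:banks}, the core continues from it to the last door of that type, and then through the cell of that door, without passing a junction of $F$. It arrives at another listed junction. By induction along the core, all junctions of $F$ are listed. One more query lets us select them, by Observation~\ref{obs:tests}, and sort them.

\smallskip\noindent\emph{The deterministic version.}
We omit the jumps. When crossing the cell of $c_i$, we take blocks alternately from its two banks, going forward from $c_i$, and afterwards take all the others. Let $i\le\ell-2$, and let $\delta_i$ blocks border the disk between $c_i$ and $c_{i+2}$. They are among the first $2\delta_i$ taken.

Once they are present, the node of $c_{i+1}$ is a junction. This is clear for a terminal. For a fork, one exit leads to the junction of $c_i$, and the other two lead to terminals in the disk. From then on the cell does not change. So this crossing costs $O(\delta_i)$ queries, and $\sum_i\delta_i=O(R)$. The last two crossings cost $O(R)$ each. We keep only $O(1)$ names and counters.
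\end{proof}

\begin{lemma}\label{lem:const}
The junction problem for blocks of at most $m$ edges can be solved using $O(1)$ words in $O(m)$ expected time, or deterministically in $m2^{O(\sqrt{\log m})}$ time.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:search} to $A$ turns a name $(A,i)$ of level $j$ into a name of level $j-1$ for the same vertex. To answer a query, we apply the lemma to each of its families, obtaining $O(1)$ names. We move all of them down one level, then all of them down another, and so on. At level $0$ we read off the vertices. The original instance, of level $k=\lceil\log_R m\rceil$, is treated as a query. Since the names descend together, no recovered vertex is held during a recursive call.

At any moment, each level has $O(1)$ lists of names and at most one suspended call. Every block they mention is a child of a block recorded one level higher, so $O(\log R)$ bits identify it. Only the original blocks are stored by their indices. The stack thus has $O(k)$ bits in the randomized version, where $R$ is constant, and $O(k\log R)$ bits in the deterministic one. We pack it into $O(1)$ words. When a call of level $j$ starts or ends, we recover the indices of the blocks needed next in $O(k-j+1)$ time.

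Let $\lambda$ bound the expected number of calls that one call makes directly at any one lower level. This is proportional to the number of queries. By induction, the expected number of calls at levels $j$ and above is $O((\lambda+1)^{k-j})$. The expected time is therefore at most
\[
R^{O(1)}\sum_{j=0}^k(\lambda+1)^{k-j}\,(R^j+k-j).
\]
In the randomized version $\lambda=O(\sqrt R\log R)$. For a large constant $R$ we have $\lambda+1\le R/2$, and the time is $O(m)$. In the deterministic version $\lambda=O(R)$, and we take $R=2^{\lceil\sqrt{\log m}\rceil}$.
\end{proof}

\subsection{Many Blocks at Once}

From now on, the \emph{solver} is the algorithm of Lemma~\ref{lem:det} or the randomized algorithm of Lemma~\ref{lem:const}. With the latter, time means expected time. The next lemma is where a larger workspace saves time.

\begin{lemma}\label{lem:batch}
Let $r\ge2$ and $m\ge r^{49}$. Let $F$ have at most $12r$ blocks, each with at most $m$ edges. In $O(|F|m)$ time we can list the cells of $F$, each with its doors, its sides, and a small subfamily of which it is a cell. We use $O(r^{49})$ words besides those of the solver.
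\end{lemma}

\begin{proof}
Put $k=\lceil\log_R m\rceil$ and $h=\lceil48\log_R r\rceil\le k$. We make every block $h$-prepared, one layer at a time from the bottom, and pass all instances from Lemma~\ref{lem:guided} to the solver. For $1\le j\le h$, a block has at most $R^{h-j}$ descendants of level $k-h+j$. Their children are $(j-1)$-prepared, so each of their guides costs $O(R^{k-h+j-j/4})$. The total per block is $O(\sum_jR^{k-j/4})=O(m)$.

Now an application of Lemma~\ref{lem:guided}, with its instances, takes $O(R^{k-h/4})=O(m/r^{12})$ time, and so does a ray shot. We compute the cells of the $O(r^{12})$ small subfamilies, test each against all blocks of $F$, and discard duplicates. This takes $O(|F|m)$ time. The guides occupy $O(rR^h)=O(r^{49})$ words.
\end{proof}

\section{Algorithm}\label{sec:alg}

We subdivide $P$ by cells of shorter and shorter blocks until the parts fit into memory. The triangles that cross from one part to another are found by merging two lists, which we generate as we go.

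Let $r=\max\{2,\lfloor s^{1/49}\rfloor\}$ and $m_k=r^{49+k}$. Then $m_0=O(s)$, so we may assume that $n>m_0$. Let $K$ be the least integer with $m_K\ge n$, and reset $m_K$ to $n$. For $k<K$, let $F_k$ be the family obtained by cutting $\partial P$ at $v_1$ and after every $m_k$ edges. Its cells inside $P$ are the \emph{pieces} of \emph{rank} $k$, and $P$ is the only piece of rank $K$. The pieces form a tree under inclusion. By Lemma~\ref{lem:cells}, there are $O(n/m_k)$ pieces of rank $k$, each a subpolygon with $O(m_k)$ vertices. A piece of rank $k<K$ is \emph{described} by a small subfamily $D\subseteq F_k$ and its number among the cells of $D$, in some fixed order.

\begin{lemma}\label{lem:children}
Given a piece $\Delta$ of rank $k\ge1$ by its description, we can find the descriptions, doors, and sides of its $O(r)$ children in $O(m_k)$ time.
\end{lemma}

\begin{proof}
The solver recovers $\Delta$ from $D$. Let $D'\subseteq F_{k-1}$ consist of the at most $12r$ blocks contained in blocks of $D$. The cells of $D'$ subdivide those of $D$. No block enters the ones inside $\Delta$, so they are cells of $F_{k-1}$ by Lemma~\ref{lem:local}(c). We apply Lemma~\ref{lem:batch} to $D'$ and select these cells by their sides. For the root we take $D'=F_{K-1}$.
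\end{proof}

Next we specify the triangulation. Fix an edge $e$ of $P$, and consider from left to right the trapezoids inside $P$ that rest on $e$. Their left and right walls belong to a sequence $V_e$ of vertices, which begins and ends with the endpoints of $e$. One of these vertices is \emph{lower} than another if it is closer to the line of $e$, or equally close and further left. Each inner vertex $v$ of $V_e$ has a nearest lower vertex $u$ on its left and $w$ on its right. We call $uvw$ the \emph{triangle of $e$ with apex $v$}. The next lemma combines the classical decomposition into mountains~\cite{fm,ci} with the use of nearest smaller values in~\cite{bsv,ak}.

\begin{lemma}\label{lem:mountain}
The triangles of all edges form a triangulation of $P$.
\end{lemma}

\begin{proof}
In each trapezoid, join the vertex of the left wall to the vertex of the right wall. This splits it into a part along its bottom edge and a part along its top edge, one of which may be empty. The parts along $e$ form an $x$-monotone polygon bounded by $e$ and the chain $V_e$, and these polygons tile $P$. The highest inner vertex of $V_e$ is strictly further from the line of $e$ than its right neighbor, and at least as far as its left neighbor. It can therefore be cut off as an ear. Repeating this produces exactly the triangles of $e$.
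\end{proof}

We assign each vertex of $V_e$ to the trapezoid on $e$ to its right, except that the last vertex goes to the last trapezoid. Let $V_e(\Delta)$ consist of the vertices assigned to trapezoids in the piece $\Delta$. The trapezoids of $P$ form a tree, in which those on $e$ form a path and those of $\Delta$ form a subtree. So $V_e(\Delta)$ is an interval of $V_e$. We say that $\Delta$ \emph{cuts} $e$ if this interval is neither empty nor all of $V_e$. In that case a door of $\Delta$ ends on $e$. Hence \emph{each piece cuts at most four edges}.

\begin{lemma}\label{lem:lowest}
Given the doors and sides of a piece $\Delta$ of rank $k$ that cuts $e$, we can find the lowest vertex of $V_e(\Delta)$ in $O(m_k)$ time using $O(1)$ words.
\end{lemma}

\begin{proof}
Suppose that $P$ lies locally above $e$, and let $[x_1,x_2]$ be the $x$-range of the part of $e$ on $\partial\Delta$. The vertices of $V_e$ at $x_1$ and $x_2$ are endpoints of $e$ or vertices of doors, so they are known. The others are the vertices in the open slab that are vertically visible from $e$. Let $f_1$ and $f_2$ be the edges seen from $e$ just right of $x_1$ and just left of $x_2$. A \emph{candidate} is a vertex on a side of $\Delta$ that lies in the open slab, above $e$, and is hidden from $e$ by neither $f_1$ nor $f_2$. Every visible vertex in the slab is a candidate, and $O(1)$ scans find the lowest candidate $v$, if there is one.

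Suppose that $v$ is hidden. The trapezoid on $e$ below $v$ has a top edge $f\ne f_1,f_2$, so both its walls lie in the open slab. Follow $f$ to one of these walls, in a direction in which the distance to the line of $e$ does not increase. The vertex of that wall lies on or below $f$. It is a candidate lower than $v$, a contradiction.
\end{proof}

When an interval of $V_e$ is read in one direction, a \emph{record} is a vertex lower than all those read before it. Let $U$ and $W$ be adjacent intervals, with $U$ on the left. The procedure $\textsc{Merge}(U,W)$ reads the records of $U$ from right to left and those of $W$ from left to right. Let $u$ and $w$ be the current records. If $u$ is the higher one, it fetches the next record $u'$ of $U$, reports $u'uw$, and continues with $u'$. If $w$ is higher, it acts symmetrically. It stops when the requested record does not exist.

The records are produced by a depth-first search in the tree of pieces, which pauses after each record. The search \emph{opens} a piece only if the piece contains a record. To open a piece of positive rank, we compute its children and their lowest vertices by Lemmas~\ref{lem:children} and~\ref{lem:lowest}. A child contains a record exactly when its lowest vertex is lower than the latest record and than the lowest vertices of the children before it. We keep the descriptions of these children and open them in turn. To open a piece of rank~$0$, we compute its trapezoidal map in memory. Algorithm~\ref{alg} puts everything together.

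\begin{algorithm}[ht]
\caption{$\textsc{Triangulate}(\Delta)$, first called with $\Delta=P$.}\label{alg}
\begin{algorithmic}[1]
\IF{$\Delta$ has rank $0$}
  \STATE Compute the trapezoidal map of $\Delta$ in memory.
  \STATE For each edge $e$ along $\Delta$, report the triangles of $e$ with all vertices in $V_e(\Delta)$.
\ELSE
  \STATE Compute the children of $\Delta$.
  \FOR{each edge $e$ such that $V_e(\Delta)$ is split among $p\ge2$ children $\Delta_1,\dots,\Delta_p$, from left to right}
    \STATE Find the lowest vertex of each $V_e(\Delta_j)$.
    \FOR{$j=2$ \TO $p$}
      \STATE $\textsc{Merge}\bigl(V_e(\Delta_1)\cup\dots\cup V_e(\Delta_{j-1}),\,V_e(\Delta_j)\bigr)$
    \ENDFOR
  \ENDFOR
  \STATE Keep only the descriptions of the children, and call \textsc{Triangulate} on each.
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $2\le s\le n$, a simple polygon with $n$ vertices can be triangulated in $O(n\log n/\log s)$ expected time using $O(s)$ words. For $s\ge\log^5 n$ the same bound is achieved deterministically. There is also a deterministic algorithm that uses $O(1)$ words and $n2^{O(\sqrt{\log n})}$ time.
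\end{theorem}

The following three subsections prove the theorem.

\subsection{Correctness}

We claim that $\textsc{Merge}(U,W)$ reports exactly the triangles of $e$ whose left vertex is in $U$ and whose right vertex is in $W$. Throughout the procedure, all vertices strictly between $u$ and $w$ are higher than both. Thus, if $u$ is higher than $w$, its nearest lower vertices are $u'$ and $w$. The reported triangle is correct, and the invariant holds for $u'$ and $w$. The other case is symmetric.

Conversely, let $avb$ be a triangle of $e$ with $a\in U$ and $b\in W$. All vertices between $a$ and $b$ are higher than both, so $a$ and $b$ are records. Until the current pair is $(a,b)$, its higher member lies strictly between them, and its next record exists and does not lie beyond them. Hence the pair $(a,b)$ is reached. The step that reaches it reports a triangle whose apex is the lowest vertex between $a$ and $b$, which is $v$.

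Now take any triangle $avb$ of $e$, and the piece $\Delta$ of least rank with $a,b\in V_e(\Delta)$. If its rank is $0$, the triangle is reported in line~3. Otherwise it is reported by the merge with $b\in V_e(\Delta_j)$. It is reported nowhere else. By Lemma~\ref{lem:mountain}, the output is a triangulation.

\subsection{Time Bounds}

Apart from merges and recursion, a call of rank $k$ takes $O(m_k)$ time. For $k=0$ this follows from Chazelle's algorithm and the usual stack scan for nearest lower vertices. For $k\ge1$ it follows from Lemmas~\ref{lem:children} and~\ref{lem:lowest}, since each child cuts at most four edges. Likewise, opening a piece of rank $k$ and going through its children or records takes $O(m_k)$ time. It remains to count the openings. Suppose that a search opens a piece $\Delta'$ during a merge for $e$. Then $\Delta'$ cuts $e$, and there are two cases.

If $\Delta'$ contains the last record that this search delivers, we charge the merge. There is at most one such piece per rank and search, so a merge made in a call of rank $k$ is charged $O(m_{k-1})$. We pass this charge, and the $O(r)$ time for selecting among $\Delta_1,\dots,\Delta_{j-1}$, to the child $\Delta_j$ in line~9. Each piece plays this role at most four times.

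Otherwise, the search has moved past all records in $\Delta'$, including the lowest vertex of $V_e(\Delta')$. That vertex was then the apex of a triangle of $e$ reported by this merge. This happens only once for each pair $(\Delta',e)$, and so at most four times for $\Delta'$.

Each piece of rank $k$ thus pays $O(m_k)$, and each rank pays $O(n)$. The total is $O(n(K+1))=O(n\log n/\log s)$.

\subsection{Space Bounds}

The main recursion and the two searches of the current merge each have a stack. For each rank, a stack holds the descriptions of $O(r)$ children of one piece. The blocks describing a child are among the at most $12r$ blocks of the family $D'$ of its parent, so a relative description has $O(\log r)$ bits. A stack therefore has $O(Kr\log r)=O(r\log n)$ bits, which is $O(r)$ words. Recovering the indices of a piece's blocks takes $O(K)$ time. The charging above shows that there are $O(n)$ calls and openings, so this stays within the time bound.

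In addition, we store the children of the piece whose merges are under way, at most two pieces of rank $0$, and the data of one application of Lemma~\ref{lem:batch}. These need $O(r^{49})=O(s)$ words.

As the solver we use Lemma~\ref{lem:det} if $s\ge\log^5 n$, and the randomized version of Lemma~\ref{lem:const} otherwise. No other step is randomized. Taking $s=2$ and the deterministic version of Lemma~\ref{lem:const} multiplies the time by $2^{O(\sqrt{\log n})}$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Considerations on the Output}

The algorithm reports each triangle once, as a triple of indices. To report the diagonals instead, output $v_iv_k$ for each triangle $v_iv_jv_k$ with $i<j<k$, unless $(i,k)=(1,n)$. Every diagonal then appears exactly once. Unlike the variant in~\cite{aronov}, our algorithm does not list the neighbors of a triangle together with it.

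\section{Lower Bound}\label{sec:lower}

We construct polygons in which a single displaced vertex can block a diagonal from far away. Before reporting the diagonal, an algorithm must rule this out at every scale of distance, and with little memory it cannot use the same reads for different scales. Within one scale we use the method of Borodin and Cook~\cite{bc}: we divide time into windows and take a union bound over the memory contents at the start of a window.

\begin{theorem}\label{thm:lower}
Any randomized algorithm that always reports a correct triangulation and has $\sigma\ge\log n$ bits of memory needs $\Omega(n\log n/\log\sigma)$ expected time on some simple polygon with at most $n$ vertices and $O(\log n)$-bit coordinates. With $O(s)$ words, the bound is $\Omega(n\log n/(\log s+\log\log n))$.
\end{theorem}

Let $\beta=\lceil c\sigma^3\rceil$ for a large constant $c$. Put $L_k=\beta^{2k}$ and $\tau_k=\beta^{2k+1}$, and let $\kappa$ be the largest integer with $\tau_\kappa\le n/8$. If $\kappa<1$, the claimed bound is $\Omega(n)$, which is the size of the output. Otherwise $\kappa=\Theta(\log n/\log\sigma)$. Let $\ell$ be the largest multiple of $L_\kappa$ with $2\ell+2\le n$, so that $\ell\ge n/4$.

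Our polygons have vertices $o,p_0,q_0,p_1,\dots,q_{\ell-1},p_\ell$, where $p_i=(i,i^2)$ and $o=(\ell/2,-4\ell^3)$. We call $[j,j+1]$ \emph{slot} $j$. By default, $q_j$ lies on the parabola $y=x^2$ at $x=j+\frac12$. For each \emph{scale} $k=1,\dots,\kappa$, divide $[0,\ell]$ into intervals of length $L_k$. The \emph{shadow} of an interval is the closed interval with the same center and three times the length.

Independently for each interval $I=[\alpha,\alpha']$, with probability $\mu=1/(100\kappa)$, we make a \emph{proposal}: a uniformly random slot $j$ of $I$ and a uniformly random direction. Going through the scales in increasing order, we accept a proposal unless its slot is \emph{blocked}, meaning that it lies in the shadow of an interval of smaller scale with an accepted proposal. An accepted proposal turns $q_j$ into a \emph{spike}. A right spike lies on the tangent at $p_j$, at $x=\alpha'-\frac12$. A left spike lies on the tangent at $p_{j+1}$, at $x=\alpha+\frac12$.

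\begin{lemma}\label{lem:hard}
The polygon is simple. Let $0<i<\ell$. If $i$ lies in no shadow of an interval with a spike, then every triangulation contains $op_i$. If $i$ is interior to $I$, then for each slot of $I$, one of the two spikes of $I$ at that slot crosses $op_i$.
\end{lemma}

\begin{proof}
Each $q_j$ has the form $((a+b)/2,ab)$, the common point of the tangents at abscissas $a$ and $b$. By default $a=b=j+\frac12$. For a spike, $a$ and $b$ lie in the interior of the shadow. Such a point is strictly above the tangent at $p_i$ if and only if $(a-i)(b-i)>0$. It is strictly above the line $p_ip_{i+1}$ if and only if $(a-i-\frac12)(b-i-\frac12)>\frac14$.

The triangle $p_jq_jp_{j+1}$ lies on or below the line $p_jp_{j+1}$. For $j'\ne j$, the vertex $q_{j'}$ is strictly above this line if it is in default position, or if both are spikes and $q_{j'}$ has the smaller scale. Two spikes of equal scale stay within the $x$-ranges of different intervals. So any two of these triangles meet only in a shared vertex $p_i$. All $q_j$ satisfy $\frac12\le x\le\ell-\frac12$ and $y>-\ell^2$. Above $y=-\ell^2$, each segment $op_i$ stays within distance $\frac14$ of the line $x=i$. Hence $op_0$ and $op_\ell$ avoid the rest of the chain, and the polygon is simple.

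If $i$ is in no shadow of an interval with a spike, all vertices other than $o$ and $p_i$ are strictly above the tangent at $p_i$, while $o$ is below it. Thus $op_i$ is a diagonal that no other diagonal crosses. For the last claim, take the right spike if $j<i$ and the left one otherwise. Its edge along the tangent spans $[i-\frac12,i+\frac12]$ and passes below $p_i$, so it crosses $op_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that each step reads at most one vertex and uses its own random bits. Reading slot $j$ means reading $q_j$, and reporting a triangle counts as reporting its edges. Suppose for a contradiction that the expected time on our random polygon is at most $\ell\kappa/100$.

For an interval $I$ of scale $k$, let $t(I)$ be the first time at which some $op_i$ with $i$ interior to $I$ is reported. Call $I$ \emph{checked} if $t(I)$ is finite and at least $L_k/2$ of its slots are read during $(t(I)-\tau_k,t(I)]$. We show that, at each scale, at least half of the intervals are checked in expectation.

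Fix $k$. Call an interval of scale $k$ \emph{regular} if at most a quarter of its slots are blocked and its shadow contains no slot proposed at a larger scale. This depends only on the proposals of other scales. Condition on those proposals, on the proposals of the irregular intervals of scale $k$, and on the random bits. This determines which proposals of other scales are accepted. The proposals of the regular intervals remain independent, and each affects only the unblocked slots of its own interval.

Divide the first $\ell\kappa$ steps into windows of $\tau_k$ steps. Fix a window and a memory content, and run the algorithm through the window from that content, whether or not the true run would reach it. Consider the first report in this run of some $op_i$ with $i$ interior to a given regular interval $I$. Call it a \emph{gamble} if the run has so far read fewer than $L_k/2$ slots of $I$ and has seen no spike of scale $k$ there. The gamble is \emph{lost} if $op_i$ is not a diagonal.

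At a gamble, at least $L_k/4$ slots of $I$ are unread and unblocked. By Lemma~\ref{lem:hard}, each admits a proposal that makes the gamble lost. Each such proposal has prior probability $\mu/(2L_k)$ and is consistent with all that has been read. By independence, the gamble is lost with probability at least $\mu/8$, given the run so far. Thus the run makes at least $g$ gambles and loses none with probability at most $(1-\mu/8)^g$.

The true run never loses, and it enters the window with one of $2^\sigma$ memory contents. So it makes at least $g$ gambles there with probability at most $2^\sigma(1-\mu/8)^g$, and $O(\sigma/\mu)=O(\sigma\kappa)$ gambles in expectation. There are at most $2\ell\kappa/(\beta L_k)$ windows. Since $\kappa\le\sigma$ and $c$ is large, the expected total number of gambles is $O(\sigma\kappa^2/\beta)\cdot\ell/L_k\le0.1\,\ell/L_k$.

Now remove the conditioning. An interval that is not checked falls into one of the following classes.
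\begin{itemize}
\item It has $t(I)>\ell\kappa$. A point lies in at most four shadows per scale, so $t(I)=\infty$ has probability at most $4\kappa\mu=0.04$, by Lemma~\ref{lem:hard}. The running time exceeds $\ell\kappa$ with probability at most $0.01$.
\item It has a proposal. This has probability at most $0.01$.
\item More than a quarter of its slots are blocked. Each slot is blocked with probability at most $3\kappa\mu$, so this has probability at most $0.12$.
\item Its shadow contains a slot proposed at a larger scale. There are at most $3\sum_{k'>k}\ell/L_{k'}\le0.01\,\ell/L_k$ such intervals.
\item None of the above holds. Then the report at time $t(I)$ is a gamble.
\end{itemize}
Together these classes contain fewer than half of the $\ell/L_k$ intervals in expectation, as claimed.

Finally, charge to each checked interval $I$ of scale $k$ the reads of its slots during $(t(I)-\tau_k,\,t(I)-\tau_{k-1}]$. There are at least $L_k/2-\tau_{k-1}\ge L_k/4$ of them. No read is charged twice. Indeed, if $I'\subset I$ has scale $k'<k$, then $t(I')\ge t(I)$, so every read charged to $I'$ occurs after $t(I')-\tau_{k'}\ge t(I)-\tau_{k-1}$. The expected number of reads is therefore at least
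\[
\sum_{k=1}^\kappa\frac{\ell}{2L_k}\cdot\frac{L_k}{4}=\frac{\ell\kappa}{8},
\]
a contradiction.
\end{proof}

\section{Other Applications}\label{sec:other}

The tree of pieces is useful without the merges. Reporting the trapezoids computed in line~2 of Algorithm~\ref{alg} yields the trapezoidal map of $P$ within the bounds of Theorem~\ref{thm:main}. Stopping the subdivision early yields a balanced partition.

\begin{theorem}
For $2\le s\le n$ and $1\le m<n$, we can report a partition of $P$ by vertical segments into $O(n/m)$ subpolygons with $O(m)$ vertices each, in $O(n+n\log_s(n/m))$ expected time using $O(s)$ words. The algorithm is deterministic for $s\ge\log^5 n$.
\end{theorem}

\begin{proof}
Cut $\partial P$ after every $m$ edges. By Lemma~\ref{lem:cells}, the cells of this family inside $P$ form such a partition. Let $m_0$ be the least multiple of $m$ that is at least $r^{49}$, put $m_k=r^km_0$, and traverse the resulting tree of pieces by Lemma~\ref{lem:children}. There are $O(1+\log_s(n/m))$ ranks, each costing $O(n)$.

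If $m_0=m$, the pieces of rank $0$ are the required cells, and we report their doors and sides. Otherwise $m_0=O(s)$, so each of these pieces (or $P$ itself, if $n\le m_0$) fits into memory. We compute its trapezoidal map, treat the nodes at its doors and at the new block endpoints as terminals, and find the forks in linear time by deleting non-terminal leaves.
\end{proof}

For $m=\lceil n/s\rceil$, this gives $O(s)$ subpolygons with $O(n/s)$ vertices each in linear time. The subdivision of Oh and Ahn~\cite{ohahn}, which has the same parameters for $s\le\sqrt n$, takes $O(n^2/s)$ time.

\end{document}
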